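\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\sL}{\mathsf L}
\newcommand{\sD}{\mathsf D}
\newcommand{\se}{\mathsf e}
\newcommand{\ds}{\mathsf d^*}
\newcommand{\p}{\mathfrak p}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title[Class Groups and Transfer Krull Orders via Lengths]{A Characterization of Class Groups and of Transfer Krull Orders by Lengths of Factorizations}
\author{Claude}
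\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the class group of a ring of integers with class number at least three is determined by the shortest and longest factorization lengths of the products $a^ib^jc^k$, where $(a,b,c)$ ranges over all triples of nonzero elements. The same holds for every transfer Krull monoid over a finite abelian group of order at least three, with no assumption on the rank, the exponent or the Davenport constant. For $p$-groups and groups of rank two, pairs of elements suffice. We also show that an order in a number field is transfer Krull precisely when the corresponding data, for tuples of all sizes, agree with those of the maximal order.
\end{abstract}

\maketitle

\section{Introduction}

A ring of integers with class group $G$ admits a transfer homomorphism to the monoid $\cB(G)$ of zero-sum sequences over $G$. Monoids with this property are called transfer Krull over $G$, and every question on lengths of factorizations in such a monoid is a question about $G$. It is natural to ask for the converse, namely whether $G$ can be recovered from lengths. The first result of this kind is the theorem of Carlitz \cite{Ca60} that a ring of integers is half-factorial exactly when $|G|\le 2$.

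Narkiewicz asked for an arithmetical characterization of arbitrary class groups. Answers were given by Kaczorowski, Halter-Koch and Rush, who use maximal families of suitably independent elements (see \cite{Ge92} for an account). Their conditions concern the factorizations themselves and not just their lengths. The \emph{Characterization Problem} asks whether the system of sets of lengths of $\cB(G)$ determines $G$ whenever the Davenport constant $\sD(G)$ is at least four (see \cite{GZ20}). Geroldinger and Schmid \cite{GS19} settled it for groups of rank at most two, and Zhong \cite{Zh26} recently settled it for the groups $C_n^r$. One obstacle in the general case is that the invariants read off from sets of lengths are rarely known. Even the conjectured value of $\sD(C_n^r)$ has turned out to be wrong \cite{GGWZ26}.

A similar converse question arises for orders. Rago \cite{Ra24} characterized the transfer Krull orders algebraically and showed that they share the arithmetic of the maximal order. One would like to know whether sharing this arithmetic, as far as lengths can see it, already forces an order to be transfer Krull.

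We answer both questions for the following invariant. For an element $a$ of a monoid $H$ with finite nonempty sets of lengths, let $\se(a)=(\min\sL(a),\max\sL(a))$. The \emph{length profile} of $(a_1,\ldots,a_t)\in H^t$ is the map
\[
\N_0^t\to\N_0^2,\qquad (k_1,\ldots,k_t)\mapsto \se(a_1^{k_1}\cdots a_t^{k_t}),
\]
and $\cP_t(H)$ denotes the set of all length profiles of $t$-tuples. Thus $\cP_t(H)$ is just a set of arrays of integers, and it is preserved by transfer homomorphisms. If $G$ has invariant factors $n_1,\ldots,n_r$, we write $\ds(G)=\sum_{i=1}^r(n_i-1)$.

\begin{theorem}\label{main}
Let $H$ and $H'$ be transfer Krull monoids over finite abelian groups $G$ and $G'$, where $|G|\ge3$.
\begin{enumerate}
\item We have $\cP_3(H)=\cP_3(H')$ if and only if $G\simeq G'$.
\item Suppose that $\sD(G)=\ds(G)+1$, as is the case for all $p$-groups and all groups of rank at most two. Then $\cP_2(H)=\cP_2(H')$ if and only if $G\simeq G'$.
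\end{enumerate}
\end{theorem}

Three elements suffice however large the rank of $G$ is. The theorem also separates $C_3$ from $C_2\oplus C_2$, which have the same system of sets of lengths, and it shows that a monoid is transfer Krull over at most one finite abelian group of order at least three. It does not solve the Characterization Problem itself. A profile forgets everything between the minimum and the maximum of a set of lengths, but it remembers how the elements concerned are related multiplicatively.

For orders, we obtain the following converse to Rago's theorem.

\begin{theorem}\label{orders}
Let $\cO$ be an order in an algebraic number field with ring of integers $R$. Then $\cO$ is transfer Krull if and only if $\cP_t(\cO^\bullet)=\cP_t(R^\bullet)$ for all $t\in\N$.
\end{theorem}

Section 2 fixes the notation and states the known results that we need. In Section 3 we show that two auxiliary elements suffice to recognize, from lengths alone, that a third one is a symmetric sequence. In Section 4 we apply this to a sequence built from a basis of $G$. This leads to an extremal problem which, unlike the one defining $\sD(G)$, can be solved exactly for every group, and Theorem \ref{main} follows. Theorem \ref{orders} is proved in Section 5.

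\section{Notation and Preliminaries}

\subsection{Monoids and zero-sum sequences}
Our general reference is \cite{GH06}. Monoids are commutative and cancellative, $\cA(H)$ is the set of atoms of $H$, and $\sL(a)$ is the set of lengths of $a$, with $\sL(a)=\{0\}$ for units. The \emph{elasticity} $\rho(H)$ is the supremum of $\max\sL(a)/\min\sL(a)$ over all non-units $a$. For integers $m,n$ we write $[m,n]=\{k\in\mathbb Z\mid m\le k\le n\}$.

A transfer homomorphism $H\to B$ is surjective up to units and preserves sets of lengths, so that $\cP_t(H)=\cP_t(B)$. A monoid is \emph{transfer Krull} if it has a transfer homomorphism to some Krull monoid. This holds for all half-factorial monoids. Note that $\cP_t(H)$ determines $\rho(H)$.

\begin{center}
\emph{From now on, $G$ and $G'$ are finite abelian groups with at least three elements.}
\end{center}

A \emph{sequence} over $G$ is an element $S$ of the free abelian monoid $\cF(G)$. We denote its length by $|S|$, its sum by $\sigma(S)$, and the sequence of negatives of its terms by $-S$. The sequences with sum zero form the monoid $\cB(G)$. We put $\cA(G)=\cA(\cB(G))$ and $\cP_t(G)=\cP_t(\cB(G))$. The \emph{Davenport constant} $\sD(G)$ is the maximal length of an atom. It is classical that $\rho(\cB(G))=\sD(G)/2>1$, that every proper quotient of $G$ has a smaller Davenport constant, and that $\sD(G)\ge\ds(G)+1$. By Olson \cite{Ol69}, equality holds for $p$-groups and for groups of rank at most two.

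We identify a sequence with its vector of multiplicities in $\R_{\ge0}^G$, so that products of sequences become sums of vectors. For $x\in\R^G$ and a function $f\colon G\to\R$, we write
\[
f(x)=\sum_{g\in G}f(g)x_g,\qquad |x|=\sum_{g\in G}x_g,\qquad w(x)=x_0+\frac12\sum_{g\ne0}x_g.
\]
We call $x$ \emph{symmetric} if $x_g=x_{-g}$ for all $g\in G$. For $g\neq0$, the atom $Y_g=g(-g)$ is called a \emph{pair}. The pairs and the atom $0$ are the \emph{short} atoms. They satisfy $w(A)=1$, whereas all other atoms satisfy $w(A)\ge3/2$. Hence, for $B\in\cB(G)$,
\begin{equation}\label{short}
\max\sL(B)\le w(B),
\end{equation}
with equality if and only if $B$ is a product of short atoms.

\subsection{Orders in number fields}
Let $\cO$ be an order in a number field with ring of integers $R$. For every prime ideal $\p$ of $\cO$ containing the conductor, let $T_\p=\cO_\p^\bullet/\cO_\p^\times$, and let $T$ be the product of these monoids.

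If the map $\spec(R)\to\spec(\cO)$ is bijective, then the integral closure of $\cO_\p$ is a discrete valuation ring. In this case $\cO_\p^\times$ has finite index in its unit group, and $\cO_\p$ contains all elements of sufficiently large valuation. In particular, $T_\p$ then has only finitely many atoms.

\begin{proposition}\label{known}
(i) There are a homomorphism $\iota\colon T\to\Pic(\cO)$ and a transfer homomorphism from $\cO^\bullet$ to
\[
\cB_\cO=\{zS\in T\times\cF(\Pic(\cO))\mid \iota(z)+\sigma(S)=0\}.
\]

\noindent (ii) The elasticity of $\cO^\bullet$ is finite if and only if $\spec(R)\to\spec(\cO)$ is bijective.

\noindent (iii) If $\cO$ is transfer Krull, then $\cO^\bullet\hookrightarrow R^\bullet$ is a transfer homomorphism, or both $\cO$ and $R$ are half-factorial.

\noindent (iv) If $\Pic(\cO)\simeq\Cl(R)$, the map $\spec(R)\to\spec(\cO)$ is bijective, and all atoms of all $T_\p$ have valuation one, then $\cO$ is transfer Krull.
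\end{proposition}

\begin{proof}
For (i) and (ii), see \cite[Sections 2.11 and 3.7]{GH06}. For (iii) and (iv), see \cite[Theorem 1, its proof, and Section 2.2]{Ra24}.
\end{proof}

\section{Asymptotic lengths and symmetric sequences}

Our goal in this section is Proposition \ref{symm}, which carries symmetric sequences from $G$ to $G'$ whenever $\cP_3(G)=\cP_3(G')$.

For $x\in\R_{\ge0}^G$, let $\ell^-(x)$ and $\ell^+(x)$ be the minimum and the maximum of $\sum_A c_A$ over all representations
\[
x=\sum_{A\in\cA(G)}c_AA\qquad\text{with } c_A\in\R_{\ge0}.
\]
Such representations exist because $g^{\ord(g)}$ is an atom for each $g\in G$. As value functions of linear programs, $\ell^-$ and $\ell^+$ are continuous and positively homogeneous on $\R_{\ge0}^G$. Moreover,
\begin{equation}\label{bounds}
|x|/\sD(G)\le\ell^-(x)\le\ell^+(x)\le w(x).
\end{equation}
If $B\in\cB(G)$, then the rational representations of $B$ correspond to the factorizations of the powers of $B$, and both optima are attained at rational representations. Therefore
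\begin{equation}\label{asym}
\ell^-(B)=\inf_{k\in\N}\frac{\min\sL(B^k)}{k},\qquad \ell^+(B)=\sup_{k\in\N}\frac{\max\sL(B^k)}{k}.
\end{equation}
These are the asymptotic lengths of Anderson and Pruis \cite{AP91}.

Let $V_G$ be the real vector space of all functions $f\colon G\to\R$ with $f(-g)=-f(g)$ for all $g$, and let $\delta(G)$ be its dimension. A vector $x$ is symmetric if and only if $f(x)=0$ for all $f\in V_G$. We put
\[
Q_G=\{f\in V_G\mid f(A)\le w(A)-1\text{ for all }A\in\cA(G)\}.
\]
The next lemma is a form of Gomory's symmetry condition for the master polyhedra of integer programming \cite{Go69}.

\begin{lemma}\label{gomory}
$Q_G$ is a polytope of dimension $\delta(G)$ with rational vertices, and
\[
\ell^+(x)=w(x)-\max_{f\in Q_G}f(x)\qquad\text{for all }x\in\R_{\ge0}^G.
\]
\end{lemma}

\begin{proof}
The short atoms impose no condition on $f$, and $w(A)-1\ge1/2$ for all other atoms. Thus $0$ is an interior point of $Q_G$ in $V_G$. The atoms $(\pm g)^{\ord(g)}$ show that $Q_G$ is bounded, and the defining inequalities are rational.

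By duality, $\ell^+(x)$ is the minimum of $\lambda(x)$ over all $\lambda\colon G\to\R$ with $\lambda(A)\ge1$ for every atom $A$. For $f\in Q_G$, the function $w-f$ is feasible. It remains to find an optimal $\lambda$ of this form.

Start with any optimal $\lambda$ and decrease its values, one after the other, as far as feasibility permits. Since $x\ge0$, the result is still optimal, and now each element of $G$ occurs in an atom $A$ with $\lambda(A)=1$. In particular, $\lambda(0)=1$. For $g\neq0$, choose atoms $gS$ and $(-g)S'$ on which $\lambda$ equals one. Then
\[
2=\lambda(Y_g)+\lambda(SS').
\]
Both $Y_g$ and $SS'$ are nonempty zero-sum sequences, so both summands are at least one. Hence $\lambda(g)+\lambda(-g)=1$, and $w-\lambda\in Q_G$.
\end{proof}

We now move a linear objective function along a ray, as in parametric linear programming, in such a way that the optimal vertices span $Q_G$.

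\begin{lemma}\label{ray}
Let $\delta=\delta(G)$. There are $y,z\in\R_{\ge0}^G$, vertices $f_0,\ldots,f_\delta$ of $Q_G$ and positive real numbers $t_0,\ldots,t_\delta$ with the following properties.

\noindent (i) For each $i$, the function $f\mapsto f(y+t_iz)$ attains its maximum on $Q_G$ only at $f_i$.

\noindent (ii) The real numbers $(f_i-f_0)(y)$, $i\in[1,\delta]$, are linearly independent over $\Q$.
\end{lemma}

\begin{proof}
Adding a constant vector to $y$ or $z$ affects neither property, so it suffices to find $y,z\in\R^G$. Fix $z$ such that $f(z)$ takes distinct values at distinct vertices $f$.

We claim that for every face $F$ of $Q_G$ of dimension $k\ge0$, there are $y$ and $t_0,\ldots,t_k>0$ such that the functions $f\mapsto f(y+t_iz)$ have unique maximizers $f_0,\ldots,f_k$ on $F$, and these are affinely independent. This is clear for $k=0$. For $k\ge1$, let $f_k$ be the vertex of $F$ maximizing $f(z)$, and choose a facet $F_1$ of $F$ that does not contain $f_k$. By induction, we obtain $y_1$ and $t_i,f_i$ with $i<k$ for $F_1$. Choose $u\in\R^G$ such that $f\mapsto f(u)$ attains its maximum on $F$ exactly on $F_1$, and let $y=y_1+Nu$. If $N$ is large, then $f_i$ is the unique maximizer of $f(y+t_iz)$ on all of $F$ for each $i<k$. If $t_k$ is then chosen large enough, the same holds for $i=k$. Since $f_k$ lies outside the affine hull of $F_1$, the claim follows.

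For $F=Q_G$ we obtain (i), which persists under small changes of $y$. The linear map $y\mapsto((f_i-f_0)(y))_{i\in[1,\delta]}$ is onto $\R^\delta$, hence open, so a small change of $y$ also gives (ii).
\end{proof}

The vector $y$ is irrational in general. The following lemma allows us to use it nevertheless.

\begin{lemma}\label{limit}
Suppose that $\cP_3(G)\subseteq\cP_3(G')$, and let $B\in\cB(G)$ and $y,z\in\R_{\ge0}^G$. Then there are $B'\in\cB(G')$ with the same length profile as $B$ and $y',z'\in\R_{\ge0}^{G'}$ such that
\[
\ell^\pm(\alpha B+\beta y+\gamma z)=\ell^\pm(\alpha B'+\beta y'+\gamma z')\qquad\text{for all }\alpha,\beta,\gamma\in\R_{\ge0}.
\]
\end{lemma}

\begin{proof}
If $y$ and $z$ are rational, choose $N\in\N$ with $Ny,Nz\in\cB(G)$, and let $(B',Ny',Nz')$ be a triple in $\cB(G')$ with the same profile as $(B,Ny,Nz)$. The assertion follows from \eqref{asym}, homogeneity and continuity.

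In general, approximate $y$ and $z$ by non-negative rational vectors. By \eqref{bounds}, the resulting triples $(B',y',z')$ stay bounded. We may thus pass to a subsequence along which $B'$ is constant and $y',z'$ converge, and use continuity again.
\end{proof}

\begin{proposition}\label{symm}
Suppose that $\cP_3(G)=\cP_3(G')$, and let $B,Y\in\cB(G)$ be symmetric. Then there are a symmetric $B'\in\cB(G')$ with the same length profile as $B$ and a vector $x'\in\R_{\ge0}^{G'}$ such that
\[
\ell^+(x')=\ell^+(Y)\qquad\text{and}\qquad\ell^-(B'+x')=\ell^-(B+Y).
\]
\end{proposition}

\begin{proof}
Take $y,z,f_i,t_i$ from Lemma \ref{ray}. Let $N\in\N$, put $y_N=y+NY$, and apply Lemma \ref{limit} to $B,y_N,z$ to obtain $B',y',z'$. All functions in $V_G$ vanish on $B$ and $Y$. Hence Lemma \ref{gomory} gives
\[
\ell^+(\alpha B'+y'+tz')=\alpha w(B)+(w-f_i)(y_N+tz)
\]
for all $(\alpha,t)$ near $(1,t_i)$. By the same lemma, the left side is the minimum of the finitely many affine functions $(\alpha,t)\mapsto(w-f')(\alpha B'+y'+tz')$, where $f'$ runs over the vertices of $Q_{G'}$. A nonempty open subset of the plane is not covered by finitely many lines, so one of these functions, say the one given by $f_i'$, is identical to the right side. Comparing coefficients yields
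\[
(w-f_i')(B')=w(B)\qquad\text{and}\qquad(w-f_i')(y')=(w-f_i)(y_N).
\]
After subtracting the equations for $i=0$, we have
\begin{equation}\label{compare}
(f_i'-f_0')(B')=0\qquad\text{and}\qquad(f_i'-f_0')(y')=(f_i-f_0)(y)
\end{equation}
for all $i\in[1,\delta(G)]$.

By Lemma \ref{ray}(ii) and the second equation, the functions $f_i'-f_0'$ are linearly independent over $\Q$. As they have rational values, they are linearly independent over $\R$. Thus $\delta(G)\le\delta(G')$. The same argument with the groups interchanged, applied to empty sequences, gives equality. Consequently the $f_i'-f_0'$ form a basis of $V_{G'}$, and the first equation in \eqref{compare} shows that $B'$ is symmetric.

Finally, we have
\[
\ell^+(y'/N)=\ell^+(Y+y/N)\qquad\text{and}\qquad\ell^-(B'+y'/N)=\ell^-(B+Y+y/N).
\]
As $N\to\infty$, both $B'$ and $y'/N$ stay bounded by \eqref{bounds}. Along a subsequence, $B'$ is constant and $y'/N$ converges to a vector $x'$ as required.
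\end{proof}

\section{Sequences with distinct subsums}

In this section we determine which symmetric sequences can have the length profile of the one attached to a basis, and we deduce Theorem \ref{main}.

\begin{center}
\emph{The invariant factors $n_1\ge\cdots\ge n_r>1$ of $G$ are listed in decreasing order.}
\end{center}

We say that a sequence has \emph{distinct subsums} if distinct divisors of it in $\cF(G)$ have distinct sums. The proof of the next lemma refines the classical passage from inequalities between partial products to inequalities between sums, which goes back to Weyl \cite{We49}.

\begin{lemma}\label{box}
Let $S=g_1^{v_1}\cdots g_s^{v_s}$ be a nonempty sequence over $G$ with distinct subsums, where the $g_i$ are distinct and $v_1\ge\cdots\ge v_s\ge1$.

\noindent (i) We have $|S|\le\ds(G)$. If equality holds, then $s=r$ and $v_i=n_i-1$ for all $i$.

\noindent (ii) If $n_1$ is not a prime power and $2v_1<n_1$, then $|S|\le\ds(G)-2$.
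\end{lemma}

\begin{proof}
Put $x_i=v_i+1$, and extend the lists $(x_i)$ and $(n_i)$ by ones to a common length. A subgroup generated by at most $k$ elements has at most $k$ invariant factors, and the $i$-th largest of them divides $n_i$. Since $S$ has distinct subsums, it follows that
\[
x_1\cdots x_k\le n_1\cdots n_k\qquad\text{for all }k.
\]
Thus the partial sums of the numbers $\log(n_i/x_i)$ are non-negative. The numbers $x_i-\frac12$ are positive and non-increasing, so summation by parts gives $\sum_i(x_i-\frac12)\log(n_i/x_i)\ge0$. Setting
\[
E(n,x)=n-x-\left(x-\tfrac12\right)\log(n/x),
\]
we obtain
\begin{equation}\label{loss}
\ds(G)-|S|=\sum_i(n_i-x_i)\ge\sum_iE(n_i,x_i).
\end{equation}
Clearly $E(n,n)=0$. For distinct positive integers $n$ and $x$, we have $E(n,x)>0$. If $n>x$, this follows from $\log(n/x)<(n-x)/x$, and if $n<x$, it follows from
\[
\log\frac xn>\frac{2(x-n)}{x+n}\ge\frac{x-n}{x-1/2}.
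\]
This proves (i).

For (ii), let $n=n_1$. Then $x_1\le\lceil n/2\rceil$. The derivative of $E(n,x)$ with respect to $x$ is $-\log(n/x)-1/(2x)$, which is negative for $0<x\le n$. Therefore
\[
E(n,x_1)\ge E(n,\lceil n/2\rceil)\ge\lfloor n/2\rfloor-\left(\lceil n/2\rceil-\tfrac12\right)\log2>1,
\]
because $n$ is either even and at least $6$, or odd and at least $15$. Now \eqref{loss} gives the claim.
\end{proof}

Let $(e_1,\ldots,e_r)$ be a basis of $G$ with $\ord(e_i)=n_i$, let $e=e_1+\cdots+e_r$, and put
\[
B_G=\prod_{i=1}^rY_{e_i}^{\,n_i-1}\qquad\text{and}\qquad\kappa(G)=2\sum_{i=1}^r\Bigl(1-\frac1{n_i}\Bigr).
\]
The sequence $U=e\prod_ie_i^{n_i-1}$ is an atom and $B_GY_e=U(-U)$. Hence
\begin{equation}\label{two}
\se(B_GY_e)=(2,\ds(G)+1).
\end{equation}

\begin{lemma}\label{basis}
We have $\sL(B_G)=\{\ds(G)\}$, $\ell^+(B_G)=\ds(G)$ and $\ell^-(B_G)=\kappa(G)$. If $B_G$ and $B_{G'}$ have the same length profile, then $G\simeq G'$.
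\end{lemma}

\begin{proof}
The only atoms dividing a power of $B_G$ are $Y_{e_i}$ and $(\pm e_i)^{n_i}$. The lengths of $Y_{e_i}^N$ are the numbers $N-j(n_i-2)$ with $0\le j\le\lfloor N/n_i\rfloor$. Taking $N=k(n_i-1)$ and summing over $i$, we get $\max\sL(B_G^k)=k\ds(G)$ and
\[
m(k):=\min\sL(B_G^k)=\sum_{i=1}^r\bigl(k+(n_i-2)\lceil k/n_i\rceil\bigr).
\]
This gives the three formulas. Moreover,
\[
m(k+1)-m(k)=r+\sum_{i\colon n_i\mid k}(n_i-2).
\]
The case $k=1$ determines $r$. By induction on $n\ge3$, the case $k=n$ determines the number of invariant factors equal to $n$. The remaining ones are equal to two.
\end{proof}

\begin{proposition}\label{rigid}
Let $d=\ds(G)\ge\ds(G')$. Suppose that there are a symmetric $B'\in\cB(G')$ with the same length profile as $B_G$ and a vector $x'\in\R_{\ge0}^{G'}$ with $\ell^+(x')=1$ and $\ell^-(B'+x')\le2$. Then $\ds(G')=d$ and $\kappa(G)\le\kappa(G')$. If $\kappa(G)=\kappa(G')$, then $G\simeq G'$.
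\end{proposition}

\begin{proof}
Note that $d\ge2$. By \eqref{asym} and Lemmas \ref{gomory} and \ref{basis}, we have $w(B')=\ell^+(B')=d$ and $\sL(B')=\{d\}$. So $B'$ is a product of short atoms by \eqref{short}. We write
\[
B'=0^jS(-S),\qquad S=g_1^{v_1}\cdots g_s^{v_s},\qquad j+|S|=d,
\]
where $g_i\ne0$, $g_i\neq\pm g_k$ for $i\ne k$, and $v_1\ge\cdots\ge v_s\ge1$.

If $\mu\colon G'\to\R$ satisfies $\mu(A)\le1$ for all atoms $A$, then
\[
\mu(B')+\mu(x')\le\ell^-(B'+x')\le2.
\]
We use this twice. First, let $\mu(0)=1$ and $\mu(h)=1/\sD(G')$ for $h\neq0$. By \eqref{bounds}, we have $\mu(x')\ge2w(x')/\sD(G')\ge2/\sD(G')$, whence
\begin{equation}\label{first}
j+\frac{2(d-j+1)}{\sD(G')}\le2.
\end{equation}
In particular, $j\le1$ and $S$ is nonempty. Next, fix $i$ and let $\mu(0)=1$, $\mu(\pm g_i)=1/\ord(g_i)$ and $\mu(h)=\varepsilon>0$ for all other $h$. An atom other than $0$, $Y_{g_i}$ and $(\pm g_i)^{\ord(g_i)}$ has fewer than $\ord(g_i)$ terms in $\{g_i,-g_i\}$. Thus $\mu$ is admissible for small $\varepsilon$. Since $\mu(x')>0$, we obtain
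\begin{equation}\label{second}
j+\frac{2v_i}{\ord(g_i)}<2.
\end{equation}
In particular, $v_i<\ord(g_i)$.

We claim that $S$ has distinct subsums. Otherwise, there are divisors $S_1,S_2$ of $S$, without a common term and not both empty, such that $S_1(-S_2)$ has sum zero. This sequence is not divisible by a short atom, by the choice of the $g_i$ and because $v_i=1$ whenever $\ord(g_i)=2$. Hence it is divisible by an atom $A$ with $|A|\ge3$. Then $A(-A)$ is a product of $|A|$ of the pairs in $S(-S)$. Thus $d-|A|+2\in\sL(B')$, a contradiction.

Suppose that $j=1$. Then \eqref{first} gives $\sD(G')\ge2d>\ds(G')+1$, so $G'$ is not a $p$-group. By \eqref{second}, we have $2v_1<\exp(G')$. Lemma \ref{box}(ii) now yields $d-1=|S|\le\ds(G')-2$, which is impossible.

Hence $j=0$ and $|S|=d\ge\ds(G')$. By Lemma \ref{box}(i), we have $\ds(G')=d$, and the numbers $v_i+1$ are the invariant factors of $G'$. Representing $B'$ by the atoms $(\pm g_i)^{\ord(g_i)}$, we find
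\[
\kappa(G)=\ell^-(B')\le\sum_{i=1}^s\frac{2v_i}{\ord(g_i)}\le\sum_{i=1}^s\frac{2v_i}{v_i+1}=\kappa(G').
\]
If equality holds, then $\ord(g_i)=v_i+1$ for all $i$. As $S$ has distinct subsums, $(g_1,\ldots,g_s)$ is then a basis of $G'$, and $B'$ is the sequence $B_{G'}$ attached to it. Lemma \ref{basis} shows that $G\simeq G'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may replace $H$ and $H'$ by $\cB(G)$ and $\cB(G')$. Isomorphic groups clearly have the same profiles. Conversely, equality of the profiles implies that $\cB(G')$ is not half-factorial, so $|G'|\ge3$, and comparing elasticities gives $\sD(G')=\sD(G)$.

(1) Suppose that $\cP_3(G)=\cP_3(G')$, and assume without loss of generality that $\ds(G)\ge\ds(G')$. We have $\ell^+(Y_e)=1$, and $\ell^-(B_G+Y_e)\le2$ by \eqref{two}. Thus Proposition \ref{symm}, applied to $B_G$ and $Y_e$, provides the hypothesis of Proposition \ref{rigid}. It follows that $\ds(G)=\ds(G')$ and $\kappa(G)\le\kappa(G')$. We can now interchange the two groups. This gives $\kappa(G)=\kappa(G')$, and hence $G\simeq G'$.

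(2) Suppose that $\cP_2(G)=\cP_2(G')$ and let $d=\ds(G)$. Then $\ds(G')+1\le\sD(G')=d+1$. Choose $(B',Y')\in\cB(G')^2$ with the same profile as $(B_G,Y_e)$. By \eqref{two}, $B'Y'$ is a product of two atoms, and so
\[
d+1=\max\sL(B')+\max\sL(Y')\le w(B')+w(Y')\le\sD(G')=d+1.
\]
By \eqref{short}, $B'$ is a product of short atoms, hence symmetric, and $Y'$ is a short atom. Proposition \ref{rigid} applies with $x'=Y'$ and gives $\ds(G')=d$ and $\kappa(G)\le\kappa(G')$. In particular, $\sD(G')=\ds(G')+1$. We may therefore interchange the groups and conclude as in (1).
\end{proof}

\section{Length profiles of orders}

It remains to prove Theorem \ref{orders}. We first show that lengths tell the atoms of $\cB(G)$ apart.

\begin{lemma}\label{separate}
If $U,V\in\cA(G)$ and $\se(UC)=\se(VC)$ for all $C\in\cB(G)$, then $U=V$.
\end{lemma}

\begin{proof}
Suppose first that one of the atoms is not short, say $|U|\ge\max\{3,|V|\}$. Then $\max\sL(V(-U))=\max\sL(U(-U))=|U|$. By \eqref{short}, we have $|V|=|U|$ and $V(-U)$ is a product of pairs. Neither $V$ nor $-U$ is divisible by a pair, so $V=U$.

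Now let both atoms be short, and suppose that one of them, say $U$, is a pair $Y_g$ with $n=\ord(g)\ge3$. For $C=Y_g^{n-1}$ we have $\min\sL(UC)=2$, whence $VC=A_1A_2$ with atoms $A_1,A_2$. Removing a short atom from $VC$ leaves a product of $n-1\ge2$ short atoms, so neither $A_1$ nor $A_2$ is short. Therefore $V$ is a pair $Y_h$, and one of the $A_i$ equals $g^{n-1}h$ or $g^{n-1}(-h)$. This gives $h=\pm g$ and $V=U$.

In the remaining case, assume that $U\ne V$. We may suppose that $U=g^2$ with $\ord(g)=2$, and that $V=0$ or $V=h^2$ with $\ord(h)=2$ and $h\neq g$. If $V=0$, choose any $h\notin\{0,g\}$. Let $C=Y_hY_{g+h}$. Then $UC$ is the product of the atom $gh(-g-h)$ and its negative, whereas $\sL(VC)=\{3\}$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{orders}]
All half-factorial monoids that are not groups have the same length profiles. So if $\cO$ is transfer Krull, the assertion follows from Proposition \ref{known}(iii).

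Conversely, suppose that $\cP_t(\cO^\bullet)=\cP_t(R^\bullet)$ for all $t$. If $|\Cl(R)|\le2$, then $\cO$ is half-factorial and thus transfer Krull. Let $|\Cl(R)|\ge3$ and $G=\Pic(\cO)$. Since $\rho(\cO^\bullet)=\sD(\Cl(R))/2$ is finite, the map $\spec(R)\to\spec(\cO)$ is bijective. As $\cB(G)$ is a divisor-closed submonoid of $\cB_\cO$, we also have $\sD(G)\le\sD(\Cl(R))$. But $\Cl(R)$ is a quotient of $G$, so $G\simeq\Cl(R)$.

Every atom of $\cB_\cO$ is a product of at most $\sD(G)$ atoms of $T\times\cF(G)$, whence $\cA(\cB_\cO)$ is finite. Applying the hypothesis to the tuple of all these atoms, we obtain a map $\varphi\colon\cA(\cB_\cO)\to\cA(G)$ such that
\begin{equation}\label{phi}
\se(Z_1\cdots Z_m)=\se(\varphi(Z_1)\cdots\varphi(Z_m))
\end{equation}
for all $Z_1,\ldots,Z_m\in\cA(\cB_\cO)$, repetitions being allowed. By Lemma \ref{separate}, $\varphi$ is injective on $\cA(G)$, so it permutes this finite set. The iterates of $\varphi$ also satisfy \eqref{phi}. We may therefore assume that $\varphi$ fixes every element of $\cA(G)$.

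Let $u$ be an atom of some $T_\p$, and let $S\in\cF(G)$ with $\sigma(S)=-\iota(u)$. Each of $uS\in\cB_\cO$ and $\iota(u)S\in\cB(G)$ is an atom if and only if $S$ has no nonempty zero-sum subsequence. It follows that $\sL(uS)=\sL(\iota(u)S)$ for every such $S$. By \eqref{phi} and Lemma \ref{separate}, we conclude that
\begin{equation}\label{twin}
\varphi(uS)=\iota(u)S\qquad\text{whenever $uS$ is an atom.}
\end{equation}

Suppose that some $T_\p$ has atoms $x$ and $u$ of different valuations. Since $\cO_\p^\times$ has finite index in the unit group of the integral closure, there are distinct $a,b\in\N$ with $x^a=u^b$. Put $g=\iota(x)$ and $h=\iota(u)$. We apply \eqref{phi} and \eqref{twin} in three cases.

If $g=h=0$, then $\se(0^a)=\se(0^b)$, which is absurd.

If $g\ne0$ and $h\neq0$, we use the identity
\[
\bigl(x(-g)\bigr)^a\,Y_h^b=\bigl(u(-h)\bigr)^b\cdot(-g)^ah^b.
\]
Together with \eqref{short}, it gives
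\[
a+b=\max\sL(Y_g^aY_h^b)=\max\sL\bigl(Y_h^b(-g)^ah^b\bigr)\le b+\frac{a+b}2.
\]
Thus $a\le b$, and by symmetry $a=b$, a contradiction.

In the last case we may assume that $h=0$ and $n=\ord(g)\ge2$. Then $n$ divides $a$. The identities
\[
\bigl(x(-g)\bigr)^a=u^b(-g)^a\qquad\text{and}\qquad(xg^{n-1})^a=u^bg^{(n-1)a}
\]
give $a=b+a/n$ and $a=b+(n-1)a/n$ upon comparing maximal lengths. Hence $n=2$. Choose $k\in G\setminus\{0,g\}$ and let $C=Y_kY_{g+k}$. Then $\min\sL(u^bC)=\min\sL(0^bC)=b+2$. On the other hand,
\[
u^bC=x^{a-2}\cdot\bigl(xk(-g-k)\bigr)\cdot\bigl(x(-k)(g+k)\bigr),
\]
and the last two factors are atoms. Since $\sL(x^a)=\sL(u^b)=\{b\}$ and $x^2$ is a non-unit of $\cB_\cO$, we have $\max\sL(x^{a-2})\le b-1$. Thus $\min\sL(u^bC)\le b+1$, again a contradiction.

So all atoms of $T_\p$ have the same valuation. It equals one, because $T_\p$ contains elements of every large valuation. By Proposition \ref{known}(iv), $\cO$ is transfer Krull.
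\end{proof}

\noindent\textbf{Remark.} (1) The third element in Theorem \ref{main}(1) is needed only in Proposition \ref{symm}. We do not know whether $\cP_2(G)$, or even $\cP_1(G)$, determines every finite abelian group of order at least three.

\smallskip
\noindent (2) The proof of Theorem \ref{orders} uses a single value of $t$, which depends on $\cO$. We do not know whether one value suffices for all orders.

\end{document}
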